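\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,array}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ml}{Martin-L\"of}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title{Randomness in Smooth and Aperiodic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of V'yugin and of Franklin and Towsner, a point is \ml\ random exactly when its ergodic averages converge in every computable measure-preserving system. We show that this equivalence remains true for $C^\infty$ area-preserving diffeomorphisms of the torus,% 
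but is false for aperiodic systems: one nonrandom point has convergent averages in all of them. The points that are typical for all aperiodic automorphisms are exactly those whose halves are \ml\ random under every computable splitting of the space as a product. Real-analytic area-preserving diffeomorphisms give a notion strictly between \ml\ and Schnorr randomness, and the ergodic ones give exactly Schnorr randomness.
\end{abstract}

\maketitle

\section{Introduction}

A point may be called typical because it passes every effective statistical test, or because its orbit has well-defined statistics in every computable dynamical system. Several theorems identify these two ideas. However, the systems that detect nonrandomness in those theorems are abstract maps built for the purpose, while the systems of mechanics are smooth, often analytic, and usually aperiodic. We ask whether the identification holds for such systems. For \ml\ randomness, it holds in the smooth case and fails in the other two. We first fix terminology and review earlier work. Section \ref{discussion} explains the results without the language of computability.

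\subsection{Algorithmic randomness in computable probability spaces}

We refer to \cite{DH,GHR,HR} for background. Our two main spaces are the Cantor space $2^\omega$ with the uniform measure $\lambda$ and the torus $\TT=\mathbb R^2/\mathbb Z^2$ with its area $|\cdot|$.

\begin{definition}
A \emph{\ml\ test} is a sequence of uniformly effectively open sets $U_k$ of measure at most $2^{-k}$. It is a \emph{Schnorr test} if these measures are uniformly computable. A point is \emph{\ml\ random} (\emph{Schnorr random}) if it avoids $\bigcap_kU_k$ for every test of that kind. It is \emph{Kurtz random} if it lies in every effectively open set of measure $1$.
\end{definition}

As in \cite{FT}, a computable map need only be computed on a set of measure $1$. An \emph{isomorphism} is a computable measure-preserving map with a computable inverse. A computable function is \emph{simple} if it takes finitely many values, all rational. We use the following standard facts \cite{GHR,HR}.

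\begin{itemize}
\item[(R1)] Computable maps are defined at all Kurtz random points. On $2^\omega$ and $\TT$, two such maps that agree almost everywhere agree at those points. Computable measure-preserving maps preserve Kurtz and \ml\ randomness.
\item[(R2)] Every atomless computable probability space is isomorphic to $(2^\omega,\lambda)$.
\item[(R3)] A nonnegative, integrable, lower semi-computable function is finite at every \ml\ random point.
\item[(R4)] Every bounded computable function is a uniform limit of simple ones.
\end{itemize}

We also need one new notion.

\begin{definition}
A \emph{splitting} is an isomorphism $(\Theta_0,\Theta_1):2^\omega\to2^\omega\times2^\omega$. A Kurtz random point $x$ is \emph{split random} if $\Theta_0(x)$ and $\Theta_1(x)$ are \ml\ random for every splitting.
\end{definition}

By (R1), \ml\ random points are split random. By (R2), the notion makes sense in any atomless computable probability space.

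\subsection{Ergodic theory}

For a measure-preserving map $T$ and a function $f$, put
\[A^T_nf(x)=\frac1n\sum_{j<n}f(T^jx).\]
Birkhoff's theorem says that these averages converge almost everywhere when $f$ is integrable.

\begin{definition}
A point $x$ is a \emph{weak Birkhoff point} for $T$ if $A_n^Tf(x)$ converges for every bounded computable $f$. The map $T$ is \emph{aperiodic} if its periodic points form a null set. An \emph{automorphism} is an isomorphism of a space with itself.
\end{definition}

V'yugin \cite{V} proved that \ml\ random points are weak Birkhoff points for every computable measure-preserving map. Franklin and Towsner \cite{FT} proved the converse by cutting and stacking. If only ergodic maps are allowed, one obtains the Schnorr random points \cite{GHR,FT}. Later work treats lower semi-computable functions \cite{MNZ} and recurrence \cite{Veltri}, and the latter paper has a recent summary of the subject. We keep to computable functions and vary the class of maps. To our knowledge, no converse was known for diffeomorphisms, and the role of periodic points had not been noticed.

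We prove the following.

\begin{enumerate}
\item A point of $\TT$ is \ml\ random if and only if it is a weak Birkhoff point for every computable $C^\infty$ area-preserving diffeomorphism (Theorem \ref{smooth}).
\item There is a point that is not \ml\ random but is a weak Birkhoff point for every aperiodic computable measure-preserving map (Theorem \ref{separation}). So for this point, any map witnessing the theorem of \cite{FT} must be periodic on a set of positive measure.
\item The exact notion for aperiodic automorphisms is split randomness (Theorem \ref{split}).
\item Real-analytic area-preserving diffeomorphisms of $\TT$ give a notion strictly between \ml\ and Schnorr randomness (Corollary \ref{analytic}). The ergodic ones give Schnorr randomness (Theorem \ref{schnorr}).
\end{enumerate}

Table \ref{summary} places these results beside the earlier ones.

\begin{table}[ht]
\setlength{\extrarowheight}{2pt}
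\begin{tabular}{l|l|l}
Computable maps & Randomness notion & Reference\\
\hline
All & \ml & \cite{V,FT}\\
$C^\infty$ diffeomorphisms & \ml & Theorem \ref{smooth}\\
\hline
Aperiodic automorphisms & Split (strictly intermediate) & Theorems \ref{split}, \ref{separation}\\
Analytic diffeomorphisms & Strictly intermediate & Corollary \ref{analytic}\\
\hline
Ergodic & Schnorr & \cite{GHR,FT}\\
Ergodic and analytic & Schnorr & Theorem \ref{schnorr}
\end{tabular}
\medskip
\caption{The weak Birkhoff points for each class of maps}
\label{summary}
\end{table}

Several ideas are borrowed. The strategy of routing the elements of a test through reserved regions comes from \cite{FT}. Our diffeomorphisms are built by the conjugation method of Anosov and Katok \cite{AK}. Real-analytic versions of that method on the torus appear in \cite{BK}, and an effective version in \cite{Foreman}. Merkle, Miller, Nies, Reimann, and Stephan \cite{MMNRS} found a nonrandom sequence whose halves are \ml\ random under every splitting along a computable set of positions. Theorems \ref{split} and \ref{separation} give such a sequence for arbitrary splittings. A related use of nested closed sets occurs in the recent separation of Kolmogorov--Loveland from \ml\ randomness \cite{LM}.

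Section \ref{notation} sets up the geometry, and Section \ref{pieces} describes the single steps of our constructions. These are assembled in Section \ref{main}. Section \ref{aperiodic} treats aperiodic systems.

\section{Notation and Shears}\label{notation}

Points of $\TT$ are written $(\theta,r)$, and $R_\alpha(\theta,r)=(\theta+\alpha,r)$. Until the end of Section \ref{main}, we use the single observable
\[f(\theta,r)=\cos2\pi r.\]
A $C^\infty$ diffeomorphism is \emph{computable} if it, its inverse, and all their derivatives are uniformly computable everywhere. A \emph{disc} is a smoothly embedded closed disc.

Let $\Sigma_q=\TT/R_{1/q}$, with area normalized to $1$. Its \emph{circles} are the sets on which $r$ is constant. The circles of a round disc are the concentric ones. Suppose $\Sigma$ is one of these surfaces, $u$ is a function on it, and $h$ is an area-preserving bijection of $\Sigma$. We define
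\[u^h(y)=\text{the mean of $u\circ h^{-1}$ over the circle through $h(y)$}.\]
Thus $h$ draws a new family of circles on $\Sigma$, and $u^h$ averages $u$ over them. We write $\bar u$ for $u^{\mathrm{id}}$.

The first lemma is a standard consequence of isotopy extension and Moser's theorem on volume forms \cite{Moser}; see also \cite{AK}.

\begin{lemma}\label{moser}
Let $\Sigma$ be a connected surface without boundary, with a smooth area form. Let $(D_i)$ and $(D_i')$ be two finite families of pairwise disjoint discs with $|D_i|=|D_i'|$. Then some compactly supported area-preserving diffeomorphism, isotopic to the identity, maps each $D_i$ onto $D_i'$.
\end{lemma}

A \emph{shear} is a map
\[(\theta,r)\mapsto(\theta,r)+t\sin\bigl(2\pi(a\theta+br+c)\bigr)\cdot(b,-a)\]
with $a,b\in\mathbb Z$ and $c,t\in\mathbb Q$. It preserves area and the quantity $a\theta+br$, so its inverse is again a shear. Let $\G_q$ be the group generated by the rational translations and the shears with $q\mid a$. Its elements are computable and extend to entire maps. They commute with $R_{1/q}$, so they also act on $\Sigma_q$. Stronger forms of the next lemma are proved in \cite{BT}.

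\begin{lemma}\label{shears}
Every area-preserving diffeomorphism of $\Sigma_q$ that is isotopic to the identity is a uniform limit of elements of $\G_q$.
\end{lemma}

\begin{proof}
By Moser's theorem, it is the time-one map of a time-dependent divergence-free vector field. Approximate this field by one that is piecewise constant in time, and truncate its Fourier series. Each resulting field is a finite sum of a constant field and fields whose flows are shears with real parameters. Apply the Lie--Trotter product formula and approximate the parameters by rationals.
\end{proof}

Our constructions make their choices by searching through rational data and elements of $\G_q$. They impose three kinds of conditions: strict inequalities, including strict upper bounds on areas of compact sets and strict lower bounds on areas of open sets; inclusions of effectively compact sets in effectively open sets; and nonemptiness of effectively open sets. Such a condition can be confirmed by a finite computation when it is true. It also survives small uniform perturbations of the diffeomorphism. By Lemma \ref{shears}, \emph{to show that a search halts, it is enough to exhibit a smooth solution, effectively or not}.

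\section{Pieces of the Construction}\label{pieces}

The first lemma changes the average at every point of a small set. It also keeps a supply of high and low averages for later use.

\begin{lemma}[Sorting]\label{sorting}
Let $\Sigma$ be $\Sigma_q$ or the interior of a round disc, and let $g:\Sigma\to[-1,1]$ be continuous. Suppose that $0<\gamma<1/4$, that $w>0$, and that each of the two sets $\{\pm g>1/2+2\gamma\}$ has area greater than $2w$. Let $K$ be a finite union of disjoint discs with $|K|<\gamma w/2$, on each of which $g$ varies by less than $1/2$. Then there is a compactly supported area-preserving diffeomorphism $h$, isotopic to the identity, such that:
\begin{itemize}
\item $g^h$ takes a value above $1/2$ and a value below $-1/2$, and
\item $|g^h-g|>1/4$ on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose disjoint closed annuli $B^+$ and $B^-$, each a union of circles and each of area $w$. For each sign, choose finitely many disjoint discs of total area $(1-\gamma/2)w$ in the open set $\{\pm g>1/2+2\gamma\}\setminus K$.

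As targets for these discs, take rounded rectangles of the same areas, placed side by side, each crossing $B^\pm$ and protruding slightly from it. If the gaps and protrusions are small, the targets cover at least a proportion $1-\gamma$ of every circle in $B^\pm$. They also leave free an open rectangle in $B^\pm$ of area greater than $|K|$.

On each disc of $K$, either $g<1/4$ throughout or $g>-1/4$ throughout. In the first case give the disc a target in the free rectangle of $B^+$, and otherwise in that of $B^-$. Lemma \ref{moser} provides an $h$ sending every disc to its target. On $h^{-1}(B^\pm)$ we have
\[\pm g^h\ge(1-\gamma)(1/2+2\gamma)-\gamma>1/2,\]
and both conclusions follow.
\end{proof}

When errors of small measure are acceptable, we can prescribe more.

\begin{lemma}[Averaging]\label{averaging}
Let $Y_1,\dots,Y_l\subseteq\Sigma_q$ be disjoint measurable sets whose union $Y$ is a union of circles. For continuous $u$, let $\hat u$ equal the mean of $u$ over $Y_j$ on each $Y_j$, and let it equal $\bar u$ outside $Y$. Given $\delta>0$ and finitely many such $u$, there is $h\in\G_q$ with $\|u^h-\hat u\|_1<\delta$ for all of them.
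\end{lemma}

\begin{proof}
Partition $Y$ into unions of circles $B_j$ with $|B_j|=|Y_j|$. Cut $Y_j$ into finitely many pieces on which the given functions are nearly constant. Map these pieces, by measure isomorphisms, to disjoint subsets of $B_j$, each of which occupies a constant proportion of every circle in $B_j$. Extend by the identity outside $Y$. This gives a measurable solution $h$.

The map $h\mapsto u^h\in L^1$ is continuous in the weak topology on measure-preserving bijections. Permutations of the squares of a fine grid are dense in that topology \cite{Halmos}. By Lemma \ref{moser}, they are weak limits of area-preserving diffeomorphisms isotopic to the identity. Lemma \ref{shears} finishes the proof.
\end{proof}

\begin{definition}
A \emph{state} is a pair $(H,\alpha)$ with $H\in\G_1$ and $\alpha\in\mathbb Q$. Its map is $T_{H,\alpha}=H^{-1}R_\alpha H$, and its \emph{period} $q$ is the reduced denominator of $\alpha$. A \emph{move by} $h\in\G_q$ replaces it with a state $(hH,\alpha')$ of larger period.
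\end{definition}

Let $\pr:\TT\to\Sigma_q$ be $H$ followed by the quotient map. It preserves measure, and its fibers are the orbits of $T_{H,\alpha}$. We identify functions on $\Sigma_q$ with their compositions with $\pr$. In particular, the averages $A_q\psi$ for $T_{H,\alpha}$ are functions on $\Sigma_q$. We call $g=A_qf$ the \emph{profile} of the state. The state is \emph{stocked} if its profile takes a value above $1/2$ and a value below $-1/2$. The initial state $(\mathrm{id},0)$ has profile $f$ and is stocked.

\begin{lemma}[Moves]\label{moves}
Fix a state of period $q$ and $h\in\G_q$. Let $\alpha'\to\alpha$ through rationals different from $\alpha$. For each continuous $\psi$, the average of $\psi$ over a period of $T_{hH,\alpha'}$ tends uniformly to $(A_q\psi)^h$.

Moreover, in any computable sequence of moves, the numbers $\alpha'$ can be chosen so that the maps $T_n$ of the successive states converge to a computable real-analytic area-preserving diffeomorphism $T$. If $q_n$ is the period of $T_n$, we can also ensure that
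\begin{equation}\label{close}
\|A^T_{q_n}\psi-A^{T_n}_{q_n}\psi\|_\infty\to0\quad\text{for every continuous }\psi.
\end{equation}
\end{lemma}

\begin{proof}
The image under $hH$ of a new orbit is a set of equally spaced points on a circle, and their number tends to infinity. So the averages tend to the circle means of $\psi\circ H^{-1}\circ h^{-1}$. Since $h$ commutes with $R_{1/q}$, these means equal $(A_q\psi)^h$.

The same commutation gives $T_{hH,\alpha}=T_{H,\alpha}$. The maps $hH$ and $(hH)^{-1}$ are entire. Taking $\alpha'$ close to $\alpha$, we can therefore make $T_{n+1}^{\pm1}$ differ from $T_n^{\pm1}$ by less than $2^{-n}$ on the complex strip $|\operatorname{Im}\theta|,|\operatorname{Im}r|\le1$. We can also make $T_{n+1}^j$ differ from $T_n^j$ by less than $2^{-n}$ on $\TT$ for all $j\le q_n$. The first condition gives a computable analytic limit with a computable analytic inverse. The second gives \eqref{close}.
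\end{proof}

\section{The Main Constructions}\label{main}

We begin with points that are not Schnorr random. Such a point may lie on any boundary that we draw, so we cannot neglect sets of small measure. We run three constructions side by side, with their boundaries in general position.

\begin{theorem}\label{schnorr}
Let $Q_0,Q_1,\dots$ be a computable sequence of closed rational squares such that $\sum_j|Q_j|$ is finite and computable. There are six computable ergodic real-analytic area-preserving diffeomorphisms of $\TT$ with the following property. At every point lying in infinitely many $Q_j$, the averages of $f$ diverge for at least one of them.

Consequently, $x\in\TT$ is Schnorr random if and only if it is a weak Birkhoff point for every computable ergodic real-analytic area-preserving diffeomorphism.
\end{theorem}

\begin{proof}
For a stocked state of period $q$, we can find rationals $\gamma,w$ that satisfy the hypothesis of Lemma \ref{sorting} for its profile. Call $\gamma w/(2q)$ the \emph{capacity} of the state. We use two kinds of moves.

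\emph{Serving a set.} Suppose we have three stocked states $(H_i,\alpha_i)$, $i<3$, of periods $q_i$. Let $F$ be a finite union of closed rational squares whose area is below all three capacities. We claim that we can make one move in each state so that the states remain stocked and, at each point of $F$, some profile changes by more than $1/4$.

On $\Sigma_{q_i}$, draw the grid of lines on which $\theta$ or $r$ belongs to $t_i+M^{-1}\mathbb Z$, where $M$ is a large common multiple of the $q_i$. We have $|\pr_i(F)|\le q_i|F|<\gamma_iw_i/2$. So for large $M$, whatever the value of $t_i$, the cells meeting $\pr_i(F)$ have total area below $\gamma_iw_i/2$, and the profile varies by less than $1/2$ on each cell.

Suppose some $y\in\TT$ projects to a grid line for all three $i$. Then each $t_i$ is a coordinate of $H_i(y)$ modulo $M^{-1}\mathbb Z$. The triples $(t_0,t_1,t_2)$ for which this happens lie in countably many smooth images of the plane in $\mathbb R^3$, so they form a null set. Choose a triple outside it.

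Now the preimages of the open cells cover $F$. By compactness, we can shrink each open cell meeting $\pr_i(F)$ to a disc, so that the preimages of these discs still cover $F$. Apply Lemma \ref{sorting} to these discs in each of the three states. The claim follows by a search, using Lemmas \ref{shears} and \ref{moves}.

\emph{Mixing.} Suppose we have a stocked state, finitely many trigonometric monomials $\psi$, and $\delta>0$. Take small discs $Y_1,Y_2\subseteq\Sigma_q$ on which the profile is above $1/2$ and below $-1/2$ respectively. Let $Y_3$ be the rest of $\Sigma_q$. Apply Lemma \ref{averaging} to the profile and to the functions $A_q\psi$. If the discs and the error are small enough, we obtain a move after which the state is stocked and the average of each $\psi$ over a period is within $\delta$ of $\int\psi$ in $L^1$.

\emph{The construction.} We keep two teams of three states, all starting at $(\mathrm{id},0)$. The teams act alternately. At the start of step $n$, we have an index $s_n$ such that $\sum_{j\ge s_n}|Q_j|$ is below the capacities of the team about to act. Choose $s_{n+1}>s_n$ with the same property for the other team. The acting team serves
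\[F_n=\bigcup_{s_n\le j<s_{n+1}}Q_j.\]
Each of its states then makes a mixing move for the first $n$ monomials, with $\delta=2^{-n}$.

Lemma \ref{moves} gives six limit diffeomorphisms. Each is ergodic, by the mixing moves, \eqref{close}, and the mean ergodic theorem. A point in infinitely many $Q_j$ is in infinitely many $F_n$. So in one of the six constructions, its profile changes by more than $1/4$ infinitely often. By \eqref{close}, its averages diverge.

Finally, suppose $x$ fails a Schnorr test. Write each set of the test as a union of closed dyadic squares with disjoint interiors, and list all these squares as $Q_j$. Then the first assertion applies to $x$. The other direction holds for all computable ergodic maps \cite{GHR,FT}.
\end{proof}

For a \ml\ test we cannot compute when the remaining squares have become small. The map must instead be ready to serve new squares at any time. We arrange this by leaving it periodic wherever no work has been requested.

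\begin{theorem}\label{smooth}
If $x\in\TT$ is not \ml\ random, then $A_n^Tf(x)$ diverges for some computable $C^\infty$ area-preserving diffeomorphism $T$. Hence the weak Birkhoff points common to all such diffeomorphisms are exactly the \ml\ random points.
\end{theorem}

\begin{proof}
The second statement follows from the first and \cite{V}. By Theorem \ref{schnorr}, we may assume that $x$ is Schnorr random. Let $\langle U_k\rangle$ be a \ml\ test with $x\in\bigcap_kU_k$. Uniformly in $m$, we construct maps $T_0=\mathrm{id},T_1,\dots$, a tree of nodes, and an open set $J_m$ of discarded points.

\emph{Nodes.} A node is a triple $(O,p,S)$. Here $O$ is a connected effectively open set, and $S$ is the map in force when the node is created. We require that:
\begin{itemize}
\item the sets $O,SO,\dots,S^{p-1}O$ are disjoint, and $S^p$ is the identity on $O$;
\item the function $g=A^S_pf$ takes a value above $1/2$ and a value below $-1/2$ on $O$.
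\end{itemize}
The \emph{tower} of the node is $\bigcup_{j<p}S^jO$. The root $(\TT,1,\mathrm{id})$ is created at stage $0$, and $T_1=T_0$.

Let $Z\subseteq O$ be effectively compact with $p|Z|<2^{-m-s}$. To \emph{discard} $Z$ at stage $s$ is to cover $\bigcup_{j<p}S^jZ$ by finitely many open rational squares of total area less than $2^{-m-s}$, and to put these squares into $J_m$.

When a node is created at stage $s$, choose a rational $0<\gamma<1/4$ and closed rational squares $W^+,W^-\subseteq O$ on which $\pm g>1/2+2\gamma$. Give them the same area $w_0$, small enough to discard $W=W^+\cup W^-$, and discard $W$. Choose $k$ with $p2^{-k}<\gamma w_0/100$, and put
\[V=O\cap\bigcup_{j<p}S^{-j}U_k.\]
Then $|V|<\gamma w_0/100$. Write $V$ as a computable increasing union of sets $V_s$, each a finite union of closed rational squares.

At any time, the node will own finitely many disjoint discs in $O$. Initially it owns none.

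\emph{Visits.} At each stage $s\ge1$ we visit one node, in such a way that every node is visited infinitely often. Let $D$ be the union of the discs that the visited node owns. The set $O\setminus D$ is connected. Put $\delta=2^{-m-s}/p$.

Find a finite union $K\subseteq V\setminus D$ of disjoint closed rational squares, on each of which $g$ varies by less than $1/2$, such that
\[|V_s\setminus(\inter K\cup\inter D)|<\delta/2.\]
If $K$ is empty, discard $V_s\setminus\inter D$ and put $T_{s+1}=T_s$. Otherwise, search for $\varphi\in\G_1$ and concentric round discs $\Delta_0\subset\Delta_1$ of rational radii with the following properties. We write $E=\varphi(\Delta_1)$, and we let $g^*$ be the function on $E$ obtained by averaging $g$ over the $\varphi$-images of the circles.
\begin{enumerate}
\item $E\subseteq O\setminus D$, $K\subseteq\varphi(\inter\Delta_0)$, and $|E|<15|K|/\gamma$.
\item $|E\setminus(\inter K\cup\inter W)|<\delta/2$.
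\item On $\varphi(\inter\Delta_0)$, the function $g^*$ takes a value above $1/2$ and a value below $-1/2$. On $K$, we have $|g^*-g|>1/4$.
\end{enumerate}

We check that the search halts. The sets $K$ from different visits are disjoint subsets of $V$. So (1), applied to the earlier visits, gives $|D|\le15|V|/\gamma<0.15w_0$. Put $w=3|K|/\gamma$, so that $w<0.03w_0$. Each set $W^\pm\setminus(D\cup K)$ has area greater than $0.8w_0$. It therefore contains finitely many disjoint discs of total area slightly greater than $2w$.

Enlarge the squares of $K$ slightly to disjoint discs, keeping the bound on the variation of $g$ and keeping the total area below $\gamma w/2$. Join all the chosen discs by thin corridors in $O\setminus D$. This gives one disc $E$ that contains them in its interior, has area less than $5w$, and satisfies (2). By Lemma \ref{moser}, $E=\varphi_0(\Delta_1)$ for some round disc $\Delta_1$ and some area-preserving $\varphi_0$ isotopic to the identity. Apply Lemma \ref{sorting} to $g\circ\varphi_0$ on $\inter\Delta_1$ to obtain $h$. Then $\varphi_0\circ h^{-1}$ is a smooth solution, once the radii are chosen suitably.

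Let $\rho$ be the identity outside $E$. On $E$, let it be the conjugate by $\varphi$ of a twist that rotates the circle of radius $t$ through $\chi(t)/q$ of a full turn. Here $\chi$ is a computable smooth function equal to $1$ on the radii of $\Delta_0$ and to $0$ near the boundary of $\Delta_1$. Then $\rho$ preserves area, and it tends to the identity in $C^\infty$ as $q\to\infty$. Put $T_{s+1}=T_s\circ\rho$, with $q\ge2$ so large that:
\begin{itemize}
\item (3) holds with $\frac1q\sum_{a<q}g\circ\rho^a$ in place of $g^*$;
\item $T_{s+1}^{\pm1}$ is within $2^{-s}$ of $T_s^{\pm1}$ in $C^s$;
\item $T_{s+1}^j$ is uniformly within $2^{-s}$ of $T_s^j$ for all $j$ up to the largest period of an existing node.
\end{itemize}

The node now owns $E$. Cut $\Delta_0$ into $q$ equal open sectors, and let $O'$ be the image of one of them under $\varphi$. Create the child node $(O',pq,T_{s+1})$. Finally, discard the union of the $\varphi$-images of the $q$ dividing radii with
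\begin{equation}\label{junk}
(V_s\cup E)\setminus(\inter K\cup\inter W\cup\inter D).
\end{equation}
This union has area less than $\delta$.

\emph{Verification.} We first check that the child is a node. Inductively, the tower of each child lies in the orbit of one disc owned by its parent, and that orbit meets the parent's set $O$ only in this disc. So a perturbation made after the creation of a node is supported either in a disc owned by that node or outside its tower. It follows that, at the visit just described, $T_s=S$ on $\bigcup_{j<p}S^jE$. Hence $T_{s+1}^p=\rho$ on $E$, and the new orbit of $y\in\varphi(\Delta_0)$ is
\[\{S^j\rho^ay: j<p,\ a<q\}.\]
The mean of $f$ on this orbit is $\frac1q\sum_{a<q}g(\rho^ay)$. Both requirements on the child follow.

The maps $T_s$ converge to a computable $C^\infty$ area-preserving diffeomorphism $T$. There are at most two discards at each stage. So $|J_m|\le2^{2-m}$, and $|J_m|$ is computable uniformly in $m$. Since $x$ is Schnorr random, we can fix $m$ with $x\notin J_m$.

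Suppose $x$ is in the tower of a node $(O,p,S)$, say $x=S^jy$ with $y\in O$ and $j<p$. Then $y\in V$ and $y\notin W$. Consider the first visit to this node at which $y$ belongs to $V_s$ or to the new disc $E$. At that visit $y\notin D$. Since $y$ is not discarded, $K$ is nonempty, \eqref{junk} shows that $y\in K$, and $y$ is not on a dividing radius. So $x$ is in the tower of the child $(O',p',S')$, and
\[|A_{p'}^{S'}f(x)-A^S_pf(x)|>1/4.\]
Starting from the root, we obtain an infinite branch of such nodes. Along it, $p\to\infty$ and $A^T_pf(x)-A_p^Sf(x)\to0$. Therefore $A^T_nf(x)$ diverges.
\end{proof}

The cutoff $\chi$ has no analytic counterpart. Even so, nonergodic analytic maps detect more than Schnorr tests do. The next proof codes the halting problem into the convergence, as V'yugin did for stationary measures \cite{V}.

\begin{theorem}\label{beyond}
There are a computable real-analytic area-preserving diffeomorphism $T$ of $\TT$ and a Schnorr random point $x$ such that $A_n^Tf(x)$ diverges.
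\end{theorem}

\begin{proof}
Let $e(0),e(1),\dots$ be a computable enumeration of the halting set without repetitions. Put $c=10^{-4}$ and $c_s=c2^{-e(s)}$. Starting from $(\mathrm{id},0)$, we make moves so that the successive profiles $g_s$ satisfy the following conditions.
\begin{enumerate}
\item $\|g_s-\bar g_s\|_\infty<c_s$, where the circles are those of the $s$th state.
\item $\|g_{s+1}-g_s\|_1<22c_s$.
\item The open set $G_s=\{|g_{s+1}-g_s|>1/4\}\subseteq\TT$ satisfies $|G_s\cap Q|>c_s|Q|/2$ for every dyadic square $Q$ of side $2^{-s}$.
\end{enumerate}

Condition (1) holds for $g_0=f$, and Lemma \ref{moves} lets us restore it at every move. Suppose we have reached state $s$. By (1) and (2), $\|\bar g_s-f\|_1\le45c$. Each of the sets $\{\pm f>0.9\}$ has area greater than $0.14$, so each of the sets $\{\pm\bar g_s>3/4\}$ has area greater than $0.1$.

Let $B\subseteq\Sigma_{q_s}$ consist of the circles on which the fractional part of $Mr$ is less than $c_s$. As $M\to\infty$, the function $1_B$ tends weakly to $c_s$. So for large $M$, the set $\pr^{-1}B$ satisfies the inequalities required of $G_s$ in (3). Divide $B$ into the part $B^+$ where $\bar g_s\ge0$ and the rest $B^-$. Outside $B$, choose unions of circles $W^\pm$ on which $\pm\bar g_s>3/4$, with $|W^\pm|=9|B^\mp|$.

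Apply Lemma \ref{averaging} with $Y_1=B^+\cup W^-$ and $Y_2=B^-\cup W^+$. On $Y_1$ we have $\hat g_s\le(1-27/4)/10=-0.575$, and on $Y_2$ we have $\hat g_s\ge0.575$. Thus $|\hat g_s-g_s|>1/2$ on $B$. Also $\|\hat g_s-g_s\|_1\le2\cdot10c_s+c_s$. So a search finds a move satisfying (2) and (3). Let $T$ be the limit given by Lemma \ref{moves}.

We claim that an effectively closed set $P$ of computable positive area meets $G_s$ in positive area for infinitely many $s$. Write $P$ as a computable decreasing intersection of sets $P_s$, each a union of closed dyadic squares of side $2^{-s}$. If $|P\cap G_s|=0$, then (3) gives
\[c_s|P|/2\le|P_s\setminus P|.\]
The right side decreases to $0$ and is computable uniformly in $s$. If this inequality held for all large $s$, we could compute from $e$ a stage after which $e$ is never enumerated. That would decide the halting problem, so the claim holds.

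Now build a decreasing sequence of effectively closed sets of computable positive area. At step $n$, first remove one set of the $n$th Schnorr test, with area smaller than that of the current set. Then use the claim to intersect what remains with a closed rational square contained in some $G_s$ with $s\ge n$, keeping the area positive. Both operations preserve computability of the area. By compactness, some $x$ lies in all these sets. It is Schnorr random and lies in infinitely many $G_s$. By \eqref{close}, its averages diverge.
\end{proof}

\section{Upcrossings and Aperiodic Systems}\label{aperiodic}

We now work in the Cantor space, and $f$ is no longer fixed. Given $\alpha<\beta$, the number of \emph{upcrossings} of a sequence $(a_n)$ is the supremum of those $l$ for which there are $u_1<v_1<\dots<u_l<v_l$ with $a_{u_i}<\alpha$ and $a_{v_i}>\beta$.

\begin{theorem}[Bishop \cite{Bishop}]\label{bishop}
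Let $T$ be measure preserving, let $f$ be integrable, and let $\alpha<\beta$. The number of upcrossings of $(A^T_nf(y))_n$ is an integrable function of $y$.
\end{theorem}

We show that every aperiodic automorphism admits a splitting in which one half already accounts for the upcrossings. The method is to pair points repeatedly along orbits, as in Dye's work \cite{Dye}. We restrict to Kurtz random points, since any other point lies outside the domain of some computable map.

\begin{theorem}\label{split}
A Kurtz random point $x$ is a weak Birkhoff point for every aperiodic automorphism if and only if it is split random.
\end{theorem}

\begin{proof}
Suppose $x$ is not split random. Then, exchanging the halves if necessary, there is an isomorphism $\Theta:2^\omega\to\TT\times2^\omega$ such that the first coordinate of $\Theta(x)$ is not \ml\ random. Theorem \ref{smooth} gives a diffeomorphism $S$ with divergent averages at that coordinate. The product of $S$ with the binary odometer is aperiodic. Its conjugate by $\Theta$ is an automorphism for which $x$ is not a weak Birkhoff point.

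For the converse, suppose that $T$ is an aperiodic automorphism and that $A_nf(x)=A_n^Tf(x)$ diverges. By (R4), we may assume that $f$ is simple and $|f|\le1$.

\emph{Pairing.} For each $t$, we partition almost every orbit into \emph{$t$-classes} of $2^t$ points. The members of a class receive the $2^t$ binary strings of length $t$ as their \emph{addresses}. All of this will be computable almost everywhere. The $0$-classes are singletons. Let $d_t(y)$ be the largest $n$ such that $T^n$ maps one member of the $t$-class of $y$ to a member of that class.

Put $N_0=0$, and suppose the $(t-1)$-classes are given. Compute $N_t>N_{t-1}$ with
\begin{equation}\label{diam}
\lambda\{y:d_{t-1}(y)>N_t/t\}<2^{-t}.
\end{equation}
The \emph{color} of a $(t-1)$-class is the finite record consisting of:
\begin{itemize}
\item the value of $d_{t-1}$ on the class;
\item for each address, the first $t$ bits of the member $y$ with that address, and the values $f(T^jy)$ for $j<N_t$;
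\item if $t>1$, the common color of the two $(t-2)$-classes from which it was formed.
\end{itemize}

We match the $(t-1)$-classes in pairs that have the same color and lie in the same orbit. Represent each class by its member with address $0^{t-1}$. Run through all pairs $(\sigma,n)$, with $\sigma$ a binary string and $n\ge1$. At step $(\sigma,n)$, match $y$ with $T^ny$ whenever both are unmatched representatives of the same color, $y\in[\sigma]$, and $T^ny\notin[\sigma]$. Since $T$ is injective, no point is matched twice.

The representatives of a given color that are never matched meet each aperiodic orbit at most once. By Poincar\'e recurrence, they form a null set. The $t$-classes are the unions of matched pairs. We append $0$ to the addresses in the first class of a pair, and $1$ to those in the second.

\emph{The splitting.} Let $z(y)\in2^\omega$ be the union of the addresses of $y$. Let $b(y)=(b_1,b_2,\dots)$, where $b_t$ is the color of the $(t-1)$-class of $y$. The distribution $\nu$ of $b$ is a computable measure on $\omega^\omega$.

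Changing one address of length $t$ to another, within each $t$-class, is an injective map that is piecewise a power of $T$. So it preserves measure. It also leaves $b_1,\dots,b_t$ unchanged. Hence $z$ is uniformly distributed and independent of $b$. Moreover, $b_t$ records $y\rest t$ under the address $z(y)\rest(t-1)$. Therefore $y\mapsto(b(y),z(y))$ is an isomorphism onto $(\omega^\omega\times2^\omega,\nu\times\lambda)$.

The pair consisting of $b$ and the even bits of $z$ has an atomless distribution. By (R2), we can take it as the first half of a splitting, with the odd bits of $z$ as the second half. So it is enough to show that $b(x)$ is not \ml\ random for $\nu$.

\emph{The test.} For $N_t<n\le N_{t+1}$ and $w\in2^\omega$, let $a_n(b,w)$ be the average of the first $n$ values of $f$ that $b_{t+1}$ records under the address $w\rest t$. Then
\[a_n(b(y),z(y))=A_nf(y).\]
Suppose that $t\ge1$ and that $w$ agrees with $z(x)$ in its $t$th bit. The member of the $t$-class of $x$ with address $w\rest t$ then lies in the $(t-1)$-class of $x$. Hence
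\begin{equation}\label{onebit}
|a_n(b(x),w)-A_nf(x)|\le2d_{t-1}(x)/N_t\qquad(N_t<n\le N_{t+1}).
\end{equation}

Choose rationals with $\liminf A_nf(x)<\alpha<\beta<\limsup A_nf(x)$. Let $\tau(b,w)$ be the number of upcrossings of $(a_n(b,w))_n$. Since $b_t$ records $d_{t-1}$, we may define
\[\Phi(b)=\#\{t:d_{t-1}>N_t/t\}+\int\tau(b,w)\,d\lambda(w).\]
This function is lower semi-computable. It is $\nu$-integrable by \eqref{diam} and Theorem \ref{bishop}, because $(b,z)$ has distribution $\nu\times\lambda$.

We claim that $\Phi(b(x))=\infty$. We may assume that the first term is finite, so that the right side of \eqref{onebit} tends to $0$. Then we can choose $u_1<v_1<u_2<v_2<\cdots$ so that $A_{u_i}f(x)<\alpha$ and $A_{v_i}f(x)>\beta$, in each case by more than the error in \eqref{onebit}. For each $i$, the inequalities
\[a_{u_i}(b(x),w)<\alpha,\qquad a_{v_i}(b(x),w)>\beta\]
hold as soon as $w$ agrees with $z(x)$ at one or two specified bits. This has probability at least $1/4$. The number of $i$ for which they hold is at most $\tau(b(x),w)$, so the integral is infinite. By (R3), $b(x)$ is not \ml\ random.
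\end{proof}

It remains to show that this notion is weaker than \ml\ randomness. Here we do not need invertibility. The next lemma produces a \ml\ test on which finitely many aperiodic systems behave as they do on a given clopen set. We write $\mathbb E_C$ for the mean over a set $C$.

\begin{lemma}\label{invisible}
For $1\le i\le l$, let $T_i$ be an aperiodic computable measure-preserving map, let $f_i$ be simple with $|f_i|\le1$, and let $N_i\ge1$. Put
\[\osc_i=\sup_{n,n'\ge N_i}|A^{T_i}_nf_i-A^{T_i}_{n'}f_i|.\]
For every nonempty clopen set $C$ and every $\delta>0$, there is a computable sequence of nonempty clopen sets $E_k\subseteq C$ such that $\lambda(E_k)\le2^{-k}$ and
\[|\mathbb E_{E_k}\osc_i-\mathbb E_C\osc_i|<\delta\quad\text{for all $i$ and $k$}.\]
\end{lemma}

\begin{proof}
Fix a small $\eta<\lambda(C)$ with $1/\eta$ an integer, and let $J=(2/\eta+1)^2$. Given $k$, put $p=2^{-k-1}$. Choose $M$ with $lJ\sqrt{2/(pM)}<\eta$. Then choose $L\ge\max(4M/\eta,N_1,\dots,N_l)$.

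For each $i$, let $u_i$ and $v_i$ be the minimum and maximum of $A_n^{T_i}f_i$ over $N_i\le n\le L$. Rounding these two functions down to multiples of $\eta$ defines a partition $\mathcal D_i$ with at most $J$ cells. Membership in the cells is computable almost everywhere. We let $E_k$ be the first clopen $E\subseteq C$ found for which the function $\phi=p^{-1}1_E-1_C$ satisfies
\begin{equation}\label{spread}
\sum_{i=1}^l\sum_{D\in\mathcal D_i}\|A^{T_i}_M(\phi1_D)\|_1<\eta.
\end{equation}
The left side is computable from $E$.

To see that such an $E$ exists, take a large $\ell$. Put each cylinder of length $\ell$ in $C$ into $E$ independently with probability $p$. Each value $\phi(y)$ then has expectation $0$ and variance at most $1/p$, and values on different cylinders are independent. So the expectation of $\|A_M^{T_i}(\phi1_D)\|_2^2$ is at most $p^{-1}(1/M+\kappa)$. Here $\kappa$ is the measure of the set of $y$ for which two of the points $T_i^jy$, $j<M$, share their first $\ell$ bits. By aperiodicity, $\kappa<1/M$ for all $i$ once $\ell$ is large. The left side of \eqref{spread} then has expectation less than $\eta$.

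From \eqref{spread} we get
\[|\lambda(E)/p-\lambda(C)|=\Bigl|\int\phi\,d\lambda\Bigr|<\eta.\]
Thus $0<\lambda(E)\le2^{-k}$ and $\|\phi\|_1\le3$.

Now fix $i$ and drop it from the notation. Let $u'$ and $v'$ be the infimum and supremum of $A_nf$ over $n\ge L$. Then $\osc=\max(v,v')-\min(u,u')$. For a cell $D$ with rounded values $u_D,v_D$, define
\[F_D=\max(v_D,v')-\min(u_D,u').\]
We have $0\le F_D\le2$ everywhere, and $|\osc-F_D|\le2\eta$ on $D$. For $j<M$ and $n\ge L$, we have $|A_nf\circ T^j-A_nf|\le2M/L$. Hence $|F_D\circ T^j-F_D|\le\eta$. Since $T$ preserves measure,
\begin{align*}
\Bigl|\int\phi1_DF_D\,d\lambda\Bigr|
&=\Bigl|\frac1M\sum_{j<M}\int(\phi1_D)\circ T^j\cdot F_D\circ T^j\,d\lambda\Bigr|\\
&\le2\|A_M(\phi1_D)\|_1+\eta\|\phi1_D\|_1.
\end{align*}
Summing over $D$ gives $|\int\phi\osc\,d\lambda|\le2\eta+3\eta+6\eta=11\eta$. So
\[\mathbb E_E\osc=\frac{\int_C\osc\,d\lambda+\xi}{\lambda(C)+\xi'}\quad\text{with }|\xi|\le11\eta,\ |\xi'|<\eta.\]
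The conclusion follows if $\eta$ is small enough in terms of $\delta$ and $\lambda(C)$.
\end{proof}

\begin{theorem}\label{separation}
Some $x\in2^\omega$ that is not \ml\ random is a weak Birkhoff point for every aperiodic computable measure-preserving map. In particular, split randomness is strictly weaker than \ml\ randomness.
\end{theorem}

\begin{proof}
List, noneffectively, all triples $(T_i,f_i,\epsilon_i)_{i\ge1}$ in which $T_i$ and $f_i$ are as in Lemma \ref{invisible} and $\epsilon_i$ is a positive rational. List the effectively open sets of measure $1$ as $O_1,O_2,\dots$. Let $\langle U_n\rangle$ be the standard universal \ml\ test. Each $U_n$ contains a set from every \ml\ test.

We choose nonempty clopen sets $2^\omega=C_0\supseteq C_1\supseteq\cdots$ and numbers $N_i$. For $n\ge1$ we require $C_n\subseteq U_n\cap O_n$ and
\begin{equation}\label{budget}
\sum_{i\le n}\epsilon_i^{-1}\,\mathbb E_{C_n}\osc_i<1.
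\end{equation}
Suppose $C_n$ is given. By Birkhoff's theorem and dominated convergence, we can choose $N_{n+1}$ so large that \eqref{budget} remains true when the term $i=n+1$ is added. Apply Lemma \ref{invisible} to $C_n$, with $\delta$ small enough to preserve this inequality. The sets $E_k$ form a \ml\ test, so one of them is contained in $U_{n+1}$. Let $C_{n+1}$ be a clopen subset of $E_k\cap O_{n+1}$ that fills so much of $E_k$ that the inequality still holds.

By \eqref{budget}, there is a Kurtz random $y_n\in C_n$ with $\osc_i(y_n)<\epsilon_i$ for all $i\le n$. Let $x$ be the limit of a convergent subsequence of $(y_n)$. Then $x$ lies in every $C_n$, so it is Kurtz random and not \ml\ random. Each average $A^{T_i}_nf_i(x)$ is defined and depends on finitely many bits of $x$. It follows that $\osc_i(x)\le\epsilon_i$ for every $i$. So the averages of all simple functions converge at $x$, and (R4) extends this to all bounded computable functions.
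\end{proof}

\begin{corollary}\label{analytic}
Let $X$ be a connected real-analytic manifold of positive dimension. Suppose it is a computable probability space whose measure has a smooth positive density. Then some point of $X$ that is not \ml\ random is a weak Birkhoff point for every computable measure-preserving real-analytic map of $X$.

On $\TT$, the weak Birkhoff points common to all computable real-analytic area-preserving diffeomorphisms include all split random points. They form a proper superset of the \ml\ random points and a proper subset of the Schnorr random points.
\end{corollary}

\begin{proof}
If $T$ is analytic and $T^n$ is the identity on a set of positive measure, then $T^n$ is the identity everywhere. So $T$ is either periodic or aperiodic. In the periodic case, the averages converge wherever they are defined. In the aperiodic case, we transfer Theorems \ref{separation} and \ref{split} by (R1) and (R2). The comparison with Schnorr randomness is given by Theorems \ref{schnorr} and \ref{beyond}.
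\end{proof}

\subsection{Room for Improvement}

Two gaps remain. We have located the notion given by analytic diffeomorphisms, but we have not characterized it. In Lemma \ref{moves}, each move forces a large increase of the period along circles that we control only approximately. It is not clear that an arbitrary splitting can be respected under this constraint.

Also, the proof of Theorem \ref{split} uses invertibility to show that the pairing preserves measure. Theorem \ref{separation} shows that noninvertible aperiodic maps do not recover \ml\ randomness. We do not know whether they require more than split randomness.

\section{Discussion for Ergodic Theorists}\label{discussion}

Our results describe which null sets can lie in the exceptional set of Birkhoff's theorem, and what must be known about a null set in order to build the system.

If everything is known, there is no restriction. Every null set is covered infinitely often by a sequence of squares with summable areas. The proof of Theorem \ref{schnorr}, read without computability, then gives the following statement. \emph{For every null set in $\TT$, there are six ergodic real-analytic area-preserving diffeomorphisms such that, at each point of the set, the averages of $\cos2\pi r$ diverge for one of them.} This resembles the theorem of Kahane and Katznelson on sets of divergence for Fourier series \cite{KK}. The construction needs the rate at which the sum of the areas converges, and a Schnorr test supplies that rate.

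A \ml\ test supplies only a bound on the total area. Its squares arrive without warning, while the system must be specified to higher and higher precision. A smooth map can wait, because it can stay exactly periodic on one region while it is modified on another.

An aperiodic map cannot wait. By the time a square arrives, the map has already placed its points on long orbit segments, and the behavior of the later averages is nearly the same all along a segment. The system can therefore react only to sets that are close to unions of long orbit segments. A small set that is spread evenly along the orbits escapes it (Lemma \ref{invisible}). Theorem \ref{split} says that this is the only loss: an aperiodic automorphism must give up an infinite sequence of independent bits, and it can detect any nonrandomness in what remains. An analytic map is either periodic everywhere or aperiodic, so it suffers at least the same loss.

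\begin{question}
Suppose $x\in\TT$ is a weak Birkhoff point for every computable real-analytic area-preserving diffeomorphism. Must $x$ be split random?
\end{question}

\end{document}
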